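\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\proofname}{{\sc Proof}}
\renewcommand{\qedsymbol}{{\it Q.E.D}}

\newcommand{\co}{{\mathcal O}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\clf}{{\mathcal C}^{\ell f}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\bz}{{\mathbb Z}}

\begin{document}

\title[The Balaji--Parameswaran theorem]{A short proof of the Balaji--Parameswaran analogue of the Narasimhan--Seshadri theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balaji and Parameswaran showed that the strongly lf-graded bundles on a smooth polarised variety form a neutral Tannaka category, and they characterised the stable and the strongly stable bundles of degree $0$ in terms of the resulting group scheme. We give a short proof, valid in every dimension and characteristic. It uses no restriction theorem and does not assume the semistability of tensor products. Beyond basic sheaf theory and Tannaka duality, its one input is the Hilbert--Mumford criterion.
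\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction}

Fix an algebraically closed field $k$, a smooth projective variety $X$ over $k$ of dimension $d\geq 1$, and an ample divisor $\Theta$ on $X$. Degrees are computed against $\Theta^{d-1}$, and stability means slope stability. On a complex curve, Narasimhan and Seshadri obtain the stable bundles of degree $0$ from irreducible unitary representations of the fundamental group. In \cite{bp}, Balaji and Parameswaran construct a group scheme which plays a similar role for every $X$, with no condition on the higher Chern classes. The purpose of this note is to give a simpler proof of their theorem.

Let us recall their terminology. Write $F^e(E)$ for the pull-back of a vector bundle $E$ by the $e$-th power of the absolute Frobenius of $X$; in characteristic $0$, put $F^e(E)=E$. A bundle is {\em lf-graded} if it is a successive extension of stable vector bundles of degree $0$ (it is then semistable of degree $0$). It is {\em strongly lf-graded}, or {\em strongly stable}, if $F^e(E)$ is lf-graded, or stable, for every $e\geq 0$. The strongly lf-graded bundles form a full subcategory $\clf$ of the category of coherent sheaves. A subgroup of $GL(n)$ is {\em irreducible} if it preserves no non-zero proper subspace of $k^n$.

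\begin{main}[{\cite[Theorem 1]{bp}}]\label{main1}
Let $x\in X(k)$ and let $\omega_x$ be the functor taking a bundle to its fibre at $x$. Then $(\clf,\omega_x)$ is a neutral Tannaka category. If $\varpi=\varpi(X,x)$ is its group scheme, there is a $\varpi$--torsor $\ce$ on $X$ such that the associated bundle functor $\rho\mapsto\ce(\rho)$ is a tensor equivalence $Rep_k(\varpi)\to\clf$. Moreover:
\begin{enumerate}
\item $\ce(\rho)$ is stable if and only if $\rho:\varpi\to GL(n)$ is irreducible;
\item the strongly stable bundles of degree $0$ are, up to isomorphism, exactly the $\ce(\rho)$ for which $Im(\rho)_{red}$ is irreducible.
\end{enumerate}
\end{main}

The difficulty is to show that $\clf$ is closed under tensor products. Semistability does not see what happens in codimension $2$, whereas here one must show that certain sheaves are locally free at every point. The proof in \cite[Sections 2 and 3]{bp}, which is the only one we know of in this generality, passes a curve through each point. It uses Langer's effective restriction theorem \cite{langer}, and an induction on dimension supported by local algebra, to translate lf-gradedness into a ``weak restriction property''. On the curves it applies the theory of Ramanan and Ramanathan \cite{rr}. A given curve is only known to work for finitely many Frobenius pull-backs, so the proof also needs the uniform bound of Coiai and Holla \cite{ch} on fields of definition of instability parabolics.

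We stay on $X$ throughout, and deduce the tensor property from the following statement.

\begin{main}\label{main2}
Let $E$ be strongly lf-graded, $L$ a line bundle with $\deg L\geq 0$, and $s:L\to E^{\otimes n}$ a non-zero map, where $n\geq 1$. Then $\deg L=0$ and $s$ vanishes at no point of $X$.
\end{main}

The proof runs as follows. After a Frobenius pull-back, the generic value of $s$ determines a flag of saturated subsheaves of $E$, and a semi-invariant polynomial $f$ which does not vanish on the leading term $\bar s$ of $s$. The existence of the section $f(\bar s)$ forces all members of the flag to have degree $0$. As $E$ is lf-graded, they are then subbundles, so $\bar s$ is defined on the whole of $X$. Now $f(\bar s)$ is a non-zero section of a line bundle of degree $0$. It has no zeros, and hence neither has $s$.

The invariant theory in this argument is classical. The flag is that of Kempf \cite{kempf} and Rousseau \cite{rousseau}; for its description by nearest points of polytopes see Kirwan \cite{kirwan}, and for its use in the language of filtrations see Totaro \cite{totaro}. The existence of $f$ is a case of \cite[Proposition 1.12]{rr}. We prove both facts in Section 3, where they follow from a single inequality. The Frobenius pull-back and the degree estimate (\ref{chain}) are the method by which \cite{rr} proves semistability of associated bundles, and the use of instability to study sections of tensor bundles goes back to Bogomolov \cite{bog}. What we add is the observation that the case of equality in (\ref{chain}), combined with the criterion of Proposition \ref{criterion}, controls every point of $X$. This makes \cite{langer}, \cite{ch}, the weak restriction property and the induction on dimension unnecessary.

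Over $\mathbb C$ one could instead quote the polystability of tensor products of stable bundles \cite[Theorem 3.2.11]{hl}. That theorem fails in positive characteristic, and we do not use it.

{\bf Outline}: Section 2 characterises lf-graded bundles by their saturated subsheaves and shows that $\clf$ is abelian. Section 3 is linear algebra over the function field of $X$. Section 4 proves Theorem \ref{main2} and the tensor property, and Section 5 completes the proof of Theorem \ref{main1}. The last section contains a few remarks.

\section{Saturated subsheaves of lf-graded bundles}

A subsheaf $W$ of a bundle $E$ is {\em saturated} if $E/W$ is torsion-free, and is a {\em subbundle} if $E/W$ is locally free. An open subset of $X$ is {\em big} if its complement has codimension $\geq 2$. We use the following standard facts (see \cite[Section 1]{hartshorne}). A torsion-free sheaf is locally free on a big open set. A section of a reflexive sheaf over a big open set extends uniquely to $X$, and so does a map between reflexive sheaves. Saturated subsheaves of $E$ are reflexive, and correspond bijectively to subspaces of the generic fibre of $E$.

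\begin{lem}\label{det}
Let $A\to B$ be an injection of torsion-free sheaves of the same rank. Then $\deg A\leq\deg B$. If equality holds and $A$, $B$ are reflexive, the map is an isomorphism.
\end{lem}

\begin{proof}
The determinant of the map vanishes along an effective divisor of degree $\deg B-\deg A$. Since $\Theta$ is ample, this degree is $\geq 0$, and is $0$ only if the divisor is zero. In that case the map is an isomorphism on a big open set, and so on $X$ if both sheaves are reflexive.
\end{proof}

\subsubsection{\bf A criterion for lf-gradedness}
Consider the following condition on a bundle $E$ of degree $0$:
\begin{center}
$(*)$\quad {\em every saturated subsheaf of degree $\geq 0$ is a subbundle of degree $0$.}
\end{center}
Saturating a subsheaf does not lower its degree, so $(*)$ implies that $E$ is semistable.

\begin{lem}\label{ext}
Let $0\to E'\to E\to E''\to 0$ be an exact sequence of bundles of degree $0$. Then $E$ satisfies $(*)$ if and only if $E'$ and $E''$ do.
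\end{lem}

\begin{proof}
Suppose that $E$ satisfies $(*)$. A saturated $W\subset E'$ of degree $\geq 0$ is saturated in $E$. Hence $\deg W=0$, and $E'/W=\ker(E/W\to E'')$ is locally free. For a saturated subsheaf of $E''$, apply $(*)$ to its inverse image in $E$, which has the same degree and the same quotient.

Conversely, suppose that $E'$ and $E''$ satisfy $(*)$, and let $W\subset E$ be saturated of degree $\geq 0$. Then $W'=W\cap E'$ is saturated in $E'$. Let $W''$ be the saturation of $W/W'$ in $E''$. We have
\[
0\leq\deg W=\deg W'+\deg(W/W')\leq\deg W'+\deg W'',
\]
and both terms on the right are $\leq 0$. So all these degrees are $0$, and $W'$ and $W''$ are subbundles. The sheaf $W/W'$ is saturated in the bundle $E/W'$, hence reflexive, and Lemma \ref{det} gives $W/W'=W''$. Thus $E/W$ is an extension of $E''/W''$ by $E'/W'$, and is locally free.
\end{proof}

\begin{prop}\label{criterion}
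A bundle of degree $0$ is lf-graded if and only if it satisfies $(*)$.
\end{prop}

\begin{proof}
Stable bundles of degree $0$ satisfy $(*)$, and by Lemma \ref{ext} so do their successive extensions. Conversely, a non-zero bundle which satisfies $(*)$ and is not stable has a non-zero proper subbundle of degree $0$. We conclude by Lemma \ref{ext} and induction on the rank.
\end{proof}

\begin{prop}\label{abelian}
The kernel, image and cokernel of a map $\phi:E\to E'$ in $\clf$ are bundles, and belong to $\clf$.
\end{prop}

\begin{proof}
The image $I$ has degree $\leq 0$, so $\ker\phi$ is saturated of degree $\geq 0$. By $(*)$ it is a subbundle of degree $0$, and $I$ is a bundle of degree $0$. The saturation of $I$ in $E'$ is then a subbundle of degree $0$, and equals $I$ by Lemma \ref{det}. So the three sheaves are bundles, and they are lf-graded by Lemma \ref{ext}. As $\phi$ has constant rank, their formation commutes with pull-back, and the same argument applies to each $F^e(\phi)$.
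\end{proof}

\section{The instability flag of a tensor}

Let $K=k(X)$ and let $\Omega$ be an algebraic closure of $K$. Let $p$ be the characteristic of $k$ if this is positive, and $p=1$ otherwise. We recall the Hilbert--Mumford criterion.

\begin{thm}\label{hm}
Let $H$ be a product of general linear groups over $k$, let $M$ be a finite dimensional $H$--module, and let $u\in M\otimes_k\Omega$. Suppose that no one-parameter subgroup $\lambda$ of $H_\Omega$ has $\lim_{z\to 0}\lambda(z)u=0$. Then some $H$--invariant homogeneous polynomial on $M$, of positive degree and with coefficients in $k$, is non-zero at $u$.
\end{thm}

This is \cite[Theorem 2.1]{git}, which holds in all characteristics by \cite{haboush}. The coefficients can be taken in $k$ because forming invariants commutes with extension of the field. Every $\lambda$ is conjugate into the diagonal torus $T$. So the hypothesis holds if, for each $h\in H(\Omega)$, the origin lies in the convex hull of the $T$--weights occurring in $hu$.

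\subsubsection{\bf The optimal filtration}
Let $V$ be a $K$--vector space of dimension $r$, and fix a non-zero tensor $s\in V^{\otimes n}$. Let $b=(b_1,\dots,b_r)$ be a basis of $V_\Omega$. The {\em weight} of a monomial $b_{i_1}\otimes\dots\otimes b_{i_n}$ is the vector $\alpha\in\bz^r$ whose $i$-th entry counts the factors equal to $b_i$. Let $\Delta(b)\subset{\mathbb R}^r$ be the convex hull of the weights of the monomials occurring in $s$. Let $\beta(b)$ be the point of $\Delta(b)$ nearest to the origin, for the standard inner product. This point is rational, being the orthogonal projection of the origin to the affine span of a face, and by convexity
\begin{equation}\label{near}
\langle\beta(b),\alpha\rangle\geq|\beta(b)|^2\qquad\text{for all }\alpha\in\Delta(b).
\end{equation}
Only finitely many polytopes $\Delta(b)$ occur, so we may put
\[
c=\max_b|\beta(b)|^2 .
\]

A basis $b$ and a vector $\gamma\in\bq^r$ define a decreasing filtration of $V_\Omega$, namely $V^t=\mathrm{span}\{b_i:\gamma_i\geq t\}$ for $t\in\bq$. We say that $b$ {\em splits} this filtration {\em with levels} $\gamma$. The filtration determines $\gamma$ up to permutation, and so determines $|\gamma|$. Any two filtrations are split by a common basis, since any two flags are (the Bruhat decomposition). Put
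\begin{equation}\label{induced}
(V_\Omega^{\otimes n})^{\geq c}=\sum_{t_1+\dots+t_n\geq c}V^{t_1}\otimes\dots\otimes V^{t_n}.
\end{equation}
In every splitting basis, this subspace is spanned by the monomials whose weight satisfies $\langle\gamma,\alpha\rangle\geq c$.

\begin{defn}
A filtration is {\em optimal} for $s$ if it is defined by a pair $(b,\beta(b))$ with $|\beta(b)|^2=c$.
\end{defn}

\begin{lem}\label{flag}
\begin{enumerate}
\item If a basis $b$ splits an optimal filtration with levels $\gamma$, then $\gamma=\beta(b)$.
\item The optimal filtration is unique, and is defined over $K^{1/p^e}$ for some $e\geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Applying (\ref{near}) to a basis which defines the filtration, we get $s\in(V_\Omega^{\otimes n})^{\geq c}$. Read in the basis $b$, this says that $\langle\gamma,\alpha\rangle\geq c$ on $\Delta(b)$. Also $|\gamma|^2=c$, and $|\beta(b)|^2\leq c$ by the choice of $c$. Hence
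\[
|\gamma-\beta(b)|^2=|\gamma|^2-2\langle\gamma,\beta(b)\rangle+|\beta(b)|^2\leq c-2c+c=0 .
\]

(2) Split two optimal filtrations by a common basis $b$. By (1) both have levels $\beta(b)$, so they are equal. An element $\sigma\in Aut(\Omega/K)$ fixes $s$, so $\Delta(\sigma b)=\Delta(b)$ for all $b$. By uniqueness, $\sigma$ preserves each $V^t$. It therefore fixes the reduced echelon basis of $V^t$ relative to a $K$--basis of $V$. The finitely many coordinates of these bases thus lie in the fixed field of $Aut(\Omega/K)$, which is $\bigcup_e K^{1/p^e}$.
\end{proof}

\subsubsection{\bf The leading term}
Suppose now that the optimal filtration is defined over $K$. Choose a $K$--basis $b$ which splits it, with levels $\beta$, and use $b$ to identify $V$ with $R\otimes_kK$, where $R=k^r$. The levels give a grading $R=\bigoplus_tR_t$. Put
\[
H=\prod_tGL(R_t),\qquad N=\bigoplus_{t_1+\dots+t_n=c}R_{t_1}\otimes\dots\otimes R_{t_n}.
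\]
Let $v\in N\otimes_kK$ be the component of $s$ in this graded piece of $V^{\otimes n}$.

\begin{lem}\label{semi}
There is a homogeneous polynomial $f$ on $N$, with coefficients in $k$ and of degree $m>0$, such that $m\beta\in\bz^r$, $f(v)\neq 0$, and
\begin{equation}\label{equiv}
f(hu)=\prod_t\det(h_t)^{mt}\cdot f(u)\qquad\text{for }h=(h_t)\in H,\ u\in N .
\end{equation}
\end{lem}

\begin{proof}
Let $h\in H(\Omega)$. The basis $b'=h^{-1}b$ also splits the optimal filtration with levels $\beta$, so $\beta\in\Delta(b')$ by Lemma \ref{flag}(1). The coordinates of $s$ in $b'$ are those of $hs$ in $b$. Thus $\beta$ is a convex combination of weights $\alpha$ occurring in $hs$. All of these satisfy $\langle\beta,\alpha\rangle\geq c=\langle\beta,\beta\rangle$, so only those with $\langle\beta,\alpha\rangle=c$ can contribute. In other words, $\beta$ lies in the convex hull of the weights occurring in $hv$.

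Choose an integer $a>0$ with $a\beta\in\bz^r$. The character $\chi(h)=\prod_t\det(h_t)^{at}$ has weight $a\beta$. Consider $v^{\otimes a}$ as a vector of the module $M=N^{\otimes a}\otimes\chi^{-1}$. If $\alpha$ occurs in $hv$, then $a(\alpha-\beta)$ occurs in $h\cdot v^{\otimes a}$. Hence Theorem \ref{hm} applies, and gives a homogeneous invariant $g$ of positive degree with $g(v^{\otimes a})\neq 0$. Take $f(u)=g(u^{\otimes a})$ and $m=a\deg g$.
\end{proof}

\section{Tensor products of strongly lf-graded bundles}

\begin{proof}[{\sc Proof of Theorem \ref{main2}}]
Let $V$ be the generic fibre of $E$. After choosing a generator of the generic fibre of $L$, we may regard $s$ as a non-zero element of $V^{\otimes n}$.

{\em Step 1: the flag.} By Lemma \ref{flag}, the optimal filtration of $s$ is defined over $K^{1/q}$ for some $q=p^e$. Fix a $K$--basis of $V$. Pulling back by $F^e$ raises the coordinates of $s$ to the $q$-th power. The automorphism $z\mapsto z^q$ of $\Omega$, applied to coordinates, therefore carries the optimal filtration of $s$ to that of $F^e(s)$, and the latter is defined over $K$. The triple $(F^e(E),L^{\otimes q},F^e(s))$ satisfies our hypotheses, and $F^e(s)$ has the same zeros as $s$. So we may assume that the optimal filtration is defined over $K$. We use the notation of Lemma \ref{semi}.

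Let $\tau_1>\dots>\tau_l$ be the distinct levels, and let
\[
0=E_0\subset E_1\subset\dots\subset E_l=E
\]
be the flag of saturated subsheaves in which $E_j$ has generic fibre $V^{\tau_j}$ for $j\geq 1$. Put $G_j=E_j/E_{j-1}$, and define a line bundle on $X$ by
\[
D=\bigotimes_j(\det G_j)^{\otimes m\tau_j}.
\]
Let $U$ be the largest open set on which all the $E_j$ are subbundles. It is big.

{\em Step 2: the section $f(\bar s)$.} On $U$ the flag splits locally. So formula (\ref{induced}) defines a subbundle of $E^{\otimes n}|_U$, which has a canonical projection onto
\[
{\mathcal N}=\bigoplus_{\tau_{j_1}+\dots+\tau_{j_n}=c}(G_{j_1}\otimes\dots\otimes G_{j_n})|_U .
\]
The map $s$ lands in this subbundle generically, hence on all of $U$. Projecting, we get $\bar s:L|_U\to{\mathcal N}$, with generic value $v$.

Local frames of the $G_j|_U$ have transition functions in $H$. For these transition functions, ${\mathcal N}$ is the bundle associated to the module $N$, and $D|_U$ is associated to the character in (\ref{equiv}). We may therefore apply $f$ to $\bar s$ in local frames, and the results glue to a map
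\[
f(\bar s):L^{\otimes m}|_U\to D|_U .
\]
It is non-zero because $f(v)\neq 0$. Since $m>0$, it vanishes at each point of $U$ at which $s$ vanishes.

{\em Step 3: degrees.} As $U$ is big, $f(\bar s)$ extends to a non-zero map $L^{\otimes m}\to D$ on $X$. We sum by parts, using $\deg E=0$ and $\deg E_j\leq 0$, and obtain
\begin{equation}\label{chain}
0\leq\deg L\leq\frac{\deg D}{m}=\sum_{j=1}^{l}\tau_j\deg G_j
=\sum_{j=1}^{l-1}(\tau_j-\tau_{j+1})\deg E_j\leq 0 .
\end{equation}
Hence $L$, $D$ and all the $E_j$ have degree $0$. By Proposition \ref{criterion}, each $E_j$ is a subbundle of $E$; that is, $U=X$. By Lemma \ref{det}, $f(\bar s)$ is an isomorphism. By Step 2, $s$ has no zeros.
\end{proof}

\begin{prop}\label{tensor}
If $A$ and $A'$ belong to $\clf$, so does $A\otimes A'$.
\end{prop}

\begin{proof}
Frobenius pull-back preserves $\clf$ and commutes with tensor products, so it suffices to show that $A\otimes A'$ is lf-graded. The bundle $E=A\oplus A'$ lies in $\clf$, and $A\otimes A'$ is a direct summand of degree $0$ of $B=E\otimes E$. By Lemma \ref{ext} and Proposition \ref{criterion}, it is enough to verify $(*)$ for $B$.

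Let $W\subset B$ be saturated, of rank $w>0$ and degree $\geq 0$. On a big open set $W$ is a subbundle. There it gives a non-zero map $\iota:\det W\to\bigwedge^wB$, which extends to $X$. The map
\[
\textstyle\bigwedge^wB\to B^{\otimes w}=E^{\otimes 2w},\qquad
y_1\wedge\dots\wedge y_w\mapsto\sum_{\pi}\mathrm{sgn}(\pi)\,y_{\pi(1)}\otimes\dots\otimes y_{\pi(w)},
\]
is injective in every characteristic. Theorem \ref{main2}, applied to its composite with $\iota$, shows that $\deg W=0$ and that $\iota$ has no zeros.

Thus $\iota$ defines a section over $X$ of the projective bundle of lines in $\bigwedge^wB$. Generically this section lies in the Grassmann bundle of $w$--planes in $B$, which is closed under the Pl\"ucker embedding, so it lies there everywhere. We obtain a subbundle of $B$ with the same generic fibre as $W$. Since both are saturated, it is $W$.
\end{proof}

\section{Representations of the holonomy group scheme}

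We recall the two facts that we need from Tannaka duality. Let $\mathcal C$ be a rigid abelian $k$--linear tensor category with $End(1)=k$, and let $\omega:{\mathcal C}\to Vect_k$ be an exact faithful $k$--linear tensor functor; this is what is meant by a neutral Tannaka category. First, $G=Aut^{\otimes}(\omega)$ is an affine group scheme, and $\omega$ induces a tensor equivalence ${\mathcal C}\simeq Rep_k(G)$ \cite[Theorem 2.11]{dm}. Secondly, every exact faithful $k$--linear tensor functor from $Rep_k(G)$ to vector bundles on $X$ is isomorphic to the associated bundle functor of a $G$--torsor on $X$ (\cite[Proposition 2.9]{nori}, \cite[Theorem 3.2]{dm}).

\begin{proof}[{\sc Proof of Theorem \ref{main1}}]
The category $\clf$ contains $\co_X$, whose endomorphism ring is $k$. It is closed under direct sums, and also under duals, since the dual of a stable bundle is stable. By Propositions \ref{abelian} and \ref{tensor} it is a rigid abelian tensor category. Its morphisms have constant rank, so $\omega_x$ is exact and faithful. Hence $(\clf,\omega_x)$ is a neutral Tannaka category. The functor $Rep_k(\varpi)\simeq\clf\subset Vect(X)$ gives the torsor $\ce$.

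(1) By Proposition \ref{abelian}, a subobject of $\ce(\rho)$ is a subbundle of degree $0$. Conversely, such a subbundle belongs to $\clf$, by Lemma \ref{ext} applied to all its Frobenius pull-backs. So $\rho$ is irreducible if and only if $\ce(\rho)$ has no non-zero proper subbundle of degree $0$. By $(*)$, this means that $\ce(\rho)$ is stable.

(2) A strongly stable bundle of degree $0$ belongs to $\clf$, so it has the form $\ce(\rho)$. It remains to show, for any $\rho:\varpi\to GL(n)$ with scheme-theoretic image $\Gamma$, that $\ce(\rho)$ is strongly stable if and only if $\Gamma_{red}$ is irreducible. In characteristic $0$ the group scheme $\Gamma$ is reduced, and this is (1).

In characteristic $p>0$, let $\Phi:GL(n)\to GL(n)$ be the $k$--homomorphism which raises matrix entries to the $p$-th power. Frobenius pull-back has the same effect on transition matrices, so $F^e(\ce(\rho))\simeq\ce(\Phi^e\circ\rho)$. By (1), $\ce(\rho)$ is strongly stable if and only if every $\Phi^e\circ\rho$ is irreducible.

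Let $A\in GL(n,k[\Gamma])$ be the matrix of coordinate functions on $\Gamma$. For $g\in GL(n,k)$ and $0<i<n$, let $A(g,i)$ be the lower left $(n-i)\times i$ block of $g^{-1}Ag$. The homomorphism $\Phi^e$ is bijective on $GL(n,k)$, and
\[
\Phi^e(g)^{-1}\,\Phi^e(A)\,\Phi^e(g)=\Phi^e(g^{-1}Ag).
\]
So $\Phi^e\circ\rho$ is reducible if and only if, for some $(g,i)$, all entries of $A(g,i)$ have $p^e$-th power zero. This happens for some $e$ if and only if some $A(g,i)$ has nilpotent entries, that is, vanishes on $\Gamma_{red}$. The last condition says that $\Gamma_{red}$ is reducible.
\end{proof}

\section{Some further remarks}

\begin{rem}
It makes no difference whether one asks for $e\geq 0$ or $e\geq 1$ in the definitions. Indeed Frobenius is faithfully flat on the smooth variety $X$ and multiplies degrees by $p$. So stability and condition $(*)$ both descend from $F^1(E)$ to $E$.
\end{rem}

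\begin{rem}
Strong semistability would not suffice in Theorem \ref{main2}. Take the locally free extension $0\to\co\to E\to{\mathcal I}_y\to 0$ on ${\mathbb P}^2$ recalled in \cite[Section 2]{bp}. It is strongly semistable of degree $0$, and its section vanishes at $y$. The flag of this section is $\co\subset E$. Equality holds in (\ref{chain}), but $U={\mathbb P}^2\setminus\{y\}$.
\end{rem}

\begin{rem}
Let $E=\ce(\rho)$ have rank $n$ and let $\eta$ be any representation of $GL(n)$. The bundle associated to $E$ by $\eta$ is $\ce(\eta\circ\rho)$, so it is strongly lf-graded. In \cite[Section 3]{bp} this is proved before Theorem \ref{main1}, together with a bound, depending only on $\eta$, on the number of Frobenius pull-backs needed to make the associated bundle lf-graded. Our argument neither needs nor gives such a bound, since the exponent $e$ in Step 1 is allowed to depend on $s$.
\end{rem}

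\end{document}
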